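\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\s{\mathfrak s}
\newcommand\m{\mathfrak m}
\newcommand\z{\mathfrak z}
\newcommand\p{\mathfrak p}
\newcommand\uu{\mathfrak u}
\newcommand\fl{\mathfrak l}
\newcommand\fa{\mathfrak a}
\newcommand\D{\Delta}
\newcommand\e{\epsilon}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\vac{{\bf 1}}
\newcommand\hf{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{Unitarity of $W$-algebras beyond the minimal case}
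\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For all basic Lie superalgebras and all nilpotent orbits, we determine which simple $W$-algebras are unitary for an unbounded set of levels. For non-distinguished orbits, all the others are unitary at finitely many levels at most. The list contains one new series, attached to $spo(2n|m)$, and we find all its unitary levels. We construct it by a unitary induction theorem, which also gives discrete series of unitary principal $W$-algebras of $osp(m|2)$ and $G(3)$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the unitarity of the simple $W$-algebras $W_k(\g,\s)$ with no restriction on $\s$. Here $\g=\g_{\bar0}\oplus\g_{\bar1}$ is a basic simple Lie superalgebra, possibly a Lie algebra, with invariant form $(\cdot|\cdot)$. The subalgebra $\s\subset\g_{\bar0}$ is spanned by an $sl_2$-triple with $[x,e]=e$, $[x,f]=-f$, $[e,f]=x$. The level $k\in\C$ is non-critical, that is,
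$$t=k+h^\vee\neq0.$$
Let $U(\g,\s)$ be the set of levels at which $W_k(\g,\s)$ is unitary for some conjugate linear involution. We call $\s$ \emph{distinguished} if its centralizer in $\g_{\bar0}$ is the center of $\g_{\bar0}$.

Kac, M\"oseneder Frajria and Papi determined $U(\g,\s)$ for minimal $\s$ in \cite{KMP1,KMP2}. In \cite{KMP3} they proved that the principal $W$-algebras of simple Lie algebras, of $osp(1|2n)$ and of $osp(2|2n)$ are unitary for $t<0$, and they found that their free field argument applies to no other principal $W$-algebra. They also proved that $U(\g,\s)$ is finite if $\g$ is a Lie algebra and $\s$ is not distinguished. For superalgebras this fails, as the minimal $W$-algebras show, and they obtained it only under further assumptions. Another infinite set of unitary levels, for the principal $W$-algebra of $sl(n+1|n)$, comes from the coset realization proved in \cite{CKLSS}.

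Our main result is the following classification.

\begin{theorem}\label{A}
The set $U(\g,\s)$ is unbounded if and only if one of the following holds:
\begin{enumerate}
\item $\g$ is a Lie algebra and $\s$ is principal;
\item $\g=spo(2n|m)$, $n,m\ge1$, and $\s$ is a principal subalgebra of $sp_{2n}$;
\item $\g=psl(2|2)$, $F(4)$ or $G(3)$, and $\s$ is an ideal of $\g_{\bar0}$;
\item $\g=D(2,1;a)$, $\s$ is an ideal of $\g_{\bar0}$, and the ratio of the square lengths of the roots of the other two simple ideals is a positive rational number.
\end{enumerate}
If $(\g,\s)$ is not in this list and $\s$ is not distinguished, then $U(\g,\s)$ is finite.
\end{theorem}

Cases (3), (4), and case (2) with $n=1$, are minimal $W$-algebras. In case (2) the $W$-algebra is generated by $so_m$ currents, even fields of weights $2,4,\dots,2n$, and $m$ odd fields of weight $n+\hf$. To our knowledge its unitarity is new for $n\ge2$, $m\ge3$. For $spo(2n|m)=osp(m|2n)$ and $G(3)$ we normalize the form so that the long roots of $sp_{2n}$, respectively of the ideal $sl_2$, have square length $2$.

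\begin{theorem}\label{B}
Let $\g=spo(2n|m)$ with $m\geq 3$, and let $\s$ be principal in $sp_{2n}$. Then
$$U(\g,\s)=\begin{cases}\hf-n-\tfrac14\mathbb N&\text{if }m=3,\\[2pt] \hf-n-\hf\Z_+&\text{if }m\ge4.\end{cases}$$
\end{theorem}

For distinguished $\s$ the set $U(\g,\s)$ can be infinite and bounded.

\begin{theorem}\label{C}
Let $\s$ be principal in $\g_{\bar0}$, and let $k\in\R$.
\begin{enumerate}
\item[(a)] If $\g=osp(2r+1|2)$ with $r\ge1$, or $\g=G(3)$, then $W_k(\g,\s)$ is unitary if and only if $t=\hf$, or $t=\hf+\frac1p$ for an integer $p$ with $p\ge2$ or $p\le-3$.
\item[(b)] If $\g=osp(2r|2)$ with $r\ge2$, then $W_k(\g,\s)$ is unitary for $t=\frac1p$, $p\in\Z_{\ge2}$.
\end{enumerate}
\end{theorem}

For $osp(3|2)$ the central charges in (a) are $6$ and $6+18/p$. Gepner and Noyvert \cite{GN} found these two series as the only values allowed by a Virasoro subalgebra, and studied them by means of the Kac determinant. For $osp(3|2)$ and $osp(4|2)$, the value $p=3$ gives the central charges $12$ and $21/2$ of the $Spin(7)$ and $G_2$ holonomy algebras of \cite{SV}.

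The existence statements come from Theorem \ref{ind}. It says that unitarity passes from the $W$-algebra of a Levi subalgebra to that of $\g$, under a sign condition on some free fields. We use a super version of Genra's parabolic induction \cite{G2}. The transfer of positivity along a non-conformal homomorphism goes back to \cite{BS,CTW}, and our Lemma \ref{Q} is close to the proof of \cite[Theorem 1.1]{KMP3}.

The necessity in Theorem \ref{A} comes from a sign rule for the action of $\s$ on $\g$ (Proposition \ref{sign}). We derive it from the vacuum preserving algebra of Bowcock and Watts \cite{BW}. The rule is akin to the definition of magical triples in \cite{BCGGO}. For non-principal $\s\subset sl_N$, negative norms at large level were observed in \cite{CHL}.

We do not determine the finite sets in Theorem \ref{A}. Nor do we decide, for every distinguished $\s$ outside the list, whether the bounded set $U(\g,\s)$ is finite.

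We write $\mathbb N=\{1,2,\dots\}$ and $\Z_+=\mathbb N\cup\{0\}$.

\section{Setup}
\subsection{$W$-algebras}
Let $\g=\bigoplus_j\g_j$ be the eigenspace decomposition for $\ad x$, and let $\g^\natural$ be the centralizer of $\s$. By \cite{KW}, the universal $W$-algebra $W^k(\g,\s)$ is freely generated by fields indexed by a basis of $\g^f$. An element of $\g^f\cap\g_{-j}$ gives a field of the same parity and of weight $j+1$. The currents $J^a$, $a\in\g^\natural$, satisfy
\begin{equation}\label{level}
[{J^a}_\lambda J^b]=J^{[a,b]}+\lambda\big(t(a|b)-\hf\kappa_0(a,b)-\hf\kappa_{1/2}(a,b)\big),
\end{equation}
where $\kappa_j(a,b)=\str_{\g_j}(\ad a\ad b)$. Their zero modes act on the generators as $\g^\natural$ acts on $\g^f$.

The space $\g_{1/2}$ carries the non-degenerate form $\langle a,b\rangle=(f|[a,b])$. For a non-degenerate subspace $\p\subset\g_{1/2}$, let $F(\p)$ be generated by fields $\Phi_a$, $a\in\p$, of weight $\hf$, with $[{\Phi_a}_\lambda\Phi_b]=\langle a,b\rangle$. For an abelian subalgebra $\z$, let $V^t(\z)$ be the Heisenberg algebra with $[h_\lambda h']=\lambda t(h|h')$.

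\subsection{Invariant Hermitian forms}\label{herm}
Our conformal vertex algebras satisfy $V_0=\C\vac$ and $L_1V_1=0$, and $T=L_{-1}$. Let $\phi$ be a conjugate linear involution of $V$ fixing $L$. For $a\in V_\D$ of parity $p(a)\in\{0,1\}$ set $a^\dagger=e^{-\pi\sqrt{-1}(\D+p(a)/2)}\phi(a)$.

We use the following facts from \cite{KMP0} and \cite[\S\S2--3]{KMP3}. There is a unique $\phi$-invariant Hermitian form $H$ with $H(\vac,\vac)=1$, and its radical is the maximal ideal. For quasi-primary $a$ the adjoint of $a_n$ is $(a^\dagger)_{-n}$. We call $V$ \emph{$\phi$-unitary} if $H\ge0$. In a simple unitary $V$, a non-zero homogeneous vector of weight $\D$ has parity $2\D \bmod 2$.

Call a conjugate linear involution of $\g$ \emph{admissible} if it fixes $e,x,f$ and satisfies $(\phi a|\phi b)=\overline{(a|b)}$. For real $k$ it induces an involution of $W^k(\g,\s)$ fixing $L$ \cite[Lemma 7.3]{KMP0}. Its composition with the parity automorphism of $\g$ is again admissible.

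\subsection{The two-point form}
For $a,b\in V_\D$ define
$$\beta(a,b)\vac=a_{(2\D-1)}b,\qquad Q(a,b)=\beta(a^\dagger,b).$$
These forms depend on $L$ only through the grading. Every proper ideal lies in the radical of $\beta$. On quasi-primary vectors $Q=H$.

\begin{lemma}\label{Q}
The decomposition of $V_\D$, $\D>0$, into derivatives of quasi-primary vectors of different weights is orthogonal for $\beta$ and for $H$. Moreover, $H\ge0$ if and only if $Q\ge0$ on every $V_\D$. Consequently, if $\mu:V\to V'$ is a weight preserving homomorphism that commutes with the involutions, and $V'$ is $\phi$-unitary, then $V$ is $\phi$-unitary.
\end{lemma}
\begin{proof}
For quasi-primary $u,v$ of weights $d,d'>0$, the vacuum component of $Y(u,z)Y(v,w)\vac$ is $\delta_{d,d'}\beta(u,v)(z-w)^{-2d}$. Differentiating gives the orthogonality for $\beta$. Since $(T^iu)^\dagger=(-1)^iT^iu^\dagger$, it also gives, for $d=d'$,
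$$Q(T^iu,T^iv)=(2d)_{2i}\,H(u,v),$$
where $(d)_i=d(d+1)\cdots(d+i-1)$. The $sl_2$ relations give the orthogonality for $H$ and $H(T^iu,T^iv)=i!\,(2d)_i\,H(u,v)$. So the two positivity conditions are equivalent. Finally, $\mu$ preserves $Q$.
\end{proof}

On the generators of $V^t(\z)$ and of $F(\p)$, with $\p$ odd, we have
\begin{equation}\label{freeQ}
Q(h,h)=-t(\phi h|h),\qquad Q(\Phi_a,\Phi_a)=-\langle\phi a,a\rangle .
\end{equation}
These vertex algebras are $\phi$-unitary when the forms \eqref{freeQ} are positive definite \cite[\S5]{KMP0}. Tensor products of unitary vertex algebras are unitary.

\section{Unitary induction}
Let $y\in\g_0$ be even and $\ad$-diagonalizable with real eigenvalues. Let $\fl$ be its centralizer, and let $\uu$ be the sum of its eigenspaces with positive eigenvalue. We assume:
\begin{enumerate}
\item[(I1)] $\uu\subset\g_{>0}$;
\item[(I2)] $\fl=\z\oplus\m$ is the orthogonal sum of its center $\z$ and an ideal $\m$, which is basic simple or zero, and the projections of $x,f$ to $\m$ belong to an $sl_2$-triple spanning $\s'\subset\m$.
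\end{enumerate}
Give $\m$ the restricted form and put $k'=t-h^\vee_\m$. Let $\p$ be the orthogonal complement of $\m_{1/2}$ in $\g_{1/2}$. If $\m=0$, we read $W^{k'}(\m,\s')=\C$.

\begin{proposition}\label{miura}
There is a weight preserving homomorphism
$$\mu:W^k(\g,\s)\to W^{k'}(\m,\s')\otimes V^t(\z)\otimes F(\p).$$
If $k$ is real, it commutes with every admissible involution that fixes $y$.
\end{proposition}
\begin{proof}
Let $\{u_\alpha\}$ be a basis of $\g_{>0}$ consisting of eigenvectors for $x$ and $y$. By \cite[\S\S2, 4]{KW}, $W^k(\g,\s)$ is the zeroth cohomology of a complex $(\mathcal C,d)$. It is generated by currents $J^{(v)}$ for $v\in\g_{\le0}$, ghosts $\gamma^\alpha$ dual to the $u_\alpha$, and the fields $\Phi_a$ for $a\in\g_{1/2}$.

The $J^{(v)}$ form a current algebra with cocycle $t(\cdot|\cdot)-\hf\kappa_0$. They act on the ghosts by the coadjoint action and commute with the $\Phi_a$. The element $d\gamma^\alpha$ is the Chevalley differential of $\g_{>0}$. Up to signs that depend only on parities, $d\Phi_a=\sum_\alpha\langle u_\alpha,a\rangle\gamma^\alpha$ and
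\begin{align*}
dJ^{(v)}=\sum_\alpha\Big(&([f,v]|u_\alpha)\gamma^\alpha\pm:\!\gamma^\alpha\Phi_{[v,u_\alpha]}\!:\pm:\!\gamma^\alpha J^{([v,u_\alpha])}\!:\\
&+\big(k(v|u_\alpha)+\str_{\g_{>0}}(p_+\ad v\ad u_\alpha)\big)T\gamma^\alpha\Big).
\end{align*}
Here $p_+$ is the projection to $\g_{>0}$, and $\Phi_w$, $J^{(w)}$ refer to the components of $w$ in $\g_{1/2}$, $\g_{\le0}$.

Give $J^{(v)}$ the $y$-degree of $v$, give $\gamma^\alpha$ minus the $y$-degree of $u_\alpha$, and give $\Phi_a$ degree $0$. This is a vertex algebra grading. By (I1), $\g_0\subset\fl$, $\g_{>0}=\m_{>0}\oplus\uu$, and $\g_{\le0}$ has non-positive $y$-degrees. So $\mathcal C$ is non-positively graded.

The components of $f$ have $y$-degree $\le0$, and those of $\g_{1/2}$ have $y$-degree $\ge0$. Hence the formulas above show that $d$ does not increase the degree. The part of negative degree is therefore a $d$-stable ideal.

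The quotient is generated by the $J^{(v)}$ and $\gamma^\alpha$ with $v,u_\alpha\in\fl$, together with all the $\Phi_a$. Its differential is given by the same formulas, with $f$ replaced by its projection to $\m$. For $v,u\in\m$,
$$\str_{\g_{>0}}(p_+\ad v\ad u)=\str_{\m_{>0}}(p_+\ad v\ad u)+\str_\uu(\ad v\ad u).$$
Comparing the Killing forms of $\g$ and $\m$ shows that the last term is $(h^\vee-h^\vee_\m)(v|u)$. So $k$ is replaced by $k'$. The fields $J^{(v)}$, $v\in\z$, and $\Phi_a$, $a\in\p$, are closed in the quotient, and they commute with the generators attached to $\m$.

Thus the quotient is the tensor product of the complex of $(\m,\s',k')$ with $V^t(\z)\otimes F(\p)$. Passing to cohomology gives $\mu$. The construction preserves weights and is natural with respect to $\phi$.
\end{proof}

For $\m=0$ this is the Miura map. Combining the proposition with Lemma \ref{Q} and \eqref{freeQ} gives the following.

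\begin{theorem}\label{ind}
Let $k$ be real, and let $\phi$ be an admissible involution fixing $y$. Suppose that $W^{k'}(\m,\s')$ is $\phi$-unitary, that $\p$ is odd, and that the forms \eqref{freeQ} are positive definite on $\z$ and on $\p$. Then $W_k(\g,\s)$ is unitary.\qed
\end{theorem}

\section{The $W$-algebras of $spo(2n|m)$}
\begin{proof}[Proof of Theorem \ref{B}]
Here $h^\vee=n+1-m/2$. Let $\delta_1,\dots,\delta_n$ be the standard weights of $sp_{2n}$, so that $(\delta_i|\delta_j)=\hf\delta_{i,j}$ and $\delta_i(x)=n-i+\hf$. Let $y$ be the Cartan element of $sp_{2n}$ with $\delta_i(y)=n-i$.

Every root that is positive on $y$ is positive on $x$, so (I1) holds. Condition (I2) holds with
$$\z=\mathrm{span}(\delta_1,\dots,\delta_{n-1}),\qquad \m=spo(2|m),\qquad \s'\text{ minimal}.$$
Moreover $\g_{1/2}=\m_{1/2}$, so $\p=0$.

By \eqref{level}, the $so_m$ currents have the same level $\ell$ in $W^k(\g,\s)$ as in $W^{k'}(\m,\s')$. By \cite[Table 2]{KMP1},
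$$\ell=-4t\quad(m=3),\qquad \ell=-2t+3-m\quad(m\ge4).$$
If $W_k(\g,\s)$ is unitary, then so is the subalgebra generated by its currents, and hence $\ell\in\Z_+$ \cite[\S5.3]{KMP0}. The non-critical levels with $\ell\in\Z_+$ are exactly those listed in the theorem, and they all have $t<0$.

Conversely, let $\ell\in\Z_+$ and $t\ne0$. Let $\phi$ be the conjugation of $\g$ with respect to the real form $spo(2n|m;\R)$, whose even part is $sp_{2n}(\R)\oplus so_m(\R)$ with $so_m(\R)$ compact. We take $e,x,f$ and $y$ in this real form.

By \cite[\S\S4, 6]{KMP1} and \cite[Corollary 11.2]{KMP2}, the minimal $W$-algebra $W_{k'}(\m,\s')$ is trivial, or it is unitary for an admissible involution that is compact on $so_m$. Such an involution is unique up to conjugation and composition with the parity automorphism. After composing $\phi$ with the parity automorphism if necessary, $W^{k'}(\m,\s')$ is therefore $\phi$-unitary.

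The involution $\phi$ fixes each $\delta_i$, and $t<0$. So $-t(\phi h|h)$ is positive definite on $\z$, and Theorem \ref{ind} applies.
\end{proof}

\section{The large level limit}
Let $\g(j)$ be the isotypic component of spin $j$ for $\s$, and put $\g(j)_n=\g(j)\cap\g_n$. For $a\in\g(j)_{-j}$ define $a^i\in\g(j)_{i-j}$, $0\le i\le2j$, by $a^0=a$ and $[f,a^i]=a^{i-1}$.

\subsection{The classical $W$-algebra}
Put $\hbar=1/k$. We recall the quasiclassical limit from \cite[\S6]{DSK} and \cite{S}. There is a vertex algebra over $\C[\hbar]$, freely generated by elements $w^a$, $a\in\g^f$, whose fiber at $\hbar=1/k$ is $W^k(\g,\s)$. Its $\lambda$-brackets are divisible by $\hbar$. Its fiber at $\hbar=0$, with the bracket $\hbar^{-1}[\cdot_\lambda\cdot]$, is the classical $W$-algebra.

The classical $W$-algebra is a Dirac reduction \cite{LSS}. It consists of differential polynomials in $q\in\g^e((z))$, and we choose the generators so that $w^a=(a|q)$ at $\hbar=0$. Odd components are given Grassmann coefficients, as usual. Put $\nabla_q=\partial_z+\ad(f+q)$. For $v,v'\in\g^f((z))$,
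\begin{equation}\label{dirac}
\{\Res(v|q),\Res(v'|q)\}=\Res(\nabla_qY|Y').
\end{equation}
Here $Y\in v+[e,\g]((z))$ is determined by the condition $\nabla_qY\in\g^e((z))$, and $Y'$ is any element of $v'+[e,\g]((z))$.

\begin{lemma}\label{wedge}
Let $a\in\g(j)_{-j}$ and $b\in\g^f$.
\begin{enumerate}
\item[(a)] The constant term of $\{{w^a}_\lambda w^b\}$ is $(-1)^{2j}(a^{2j}|b)\lambda^{2j+1}$.
\item[(b)] For $|n|\le j$, the Hamiltonian vector field of the mode $w^a_n$ vanishes at $q=0$. The linear part of the Poisson bracket of two such modes is the bracket of $\g$, under the identification
$$w^a_n\mapsto X^a_n=(-1)^{j+n}(j+n)!\,a^{j+n}\in\g(j)_n .$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $q=0$ and $v=a\,u(z)$, the lift is $Y_0=\sum_i(-1)^ia^i\,\partial^iu$, because
$$\nabla_0Y_0=(-1)^{2j}a^{2j}\,\partial^{2j+1}u.$$
This gives (a). The mode $w^a_n$ corresponds to $u=z^{j+n}$. If $|n|\le j$, then $\nabla_0Y_0=0$, so its vector field vanishes at $q=0$. Also $Y_0(0)=X^a_n$.

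Evaluation at $z=0$ identifies the Lie superalgebra of solutions of $\nabla_0Y=0$ with $\g$. For two such solutions $Y_0,Y_0'$, take $Y'=Y_0'$ in \eqref{dirac}. Integration by parts gives $\Res(\nabla_0Y|Y_0')=0$. What remains is $\Res([q,Y]|Y_0')=\Res(q|[Y_0,Y_0'])+O(q^2)$.
\end{proof}

For $a,b\in\g(j)_{-j}$ put $\beta_0(a,b)=(-1)^{2j}(2j+1)!\,(a^{2j}|b)$. This form is non-degenerate. If $j$ is an integer, invariance gives $(a^j|b^j)=(-1)^j(a^{2j}|b)$, so
\begin{equation}\label{XX}
(X^a_0|X^b_0)=(-1)^j\frac{(j!)^2}{(2j+1)!}\,\beta_0(a,b).
\end{equation}

\subsection{Canonical generators}
Let $W=W^k(\g,\s)$ and $W_+=\bigoplus_{\D>0}W_\D$. Let $C\subset W_+$ be spanned by the derivatives and the normally ordered products of elements of $W_+$. Since $W$ is freely generated, the PBW monomials other than the generators form a basis of $C$. The \emph{degree} of a monomial is its number of factors. Let $P\subset W_+$ be the orthogonal complement of $C$ for $\beta$.

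\begin{lemma}\label{gram}
Fix a bound on the conformal weight. Up to that weight the following statements hold for all but finitely many $k$.
\begin{enumerate}
\item[(a)] The form $\beta$ is non-degenerate on $W$ and on $C$. In particular, $W\to W_k(\g,\s)$ is injective.
\item[(b)] The space $P$ consists of quasi-primary vectors. It is spanned by elements $p^a$, $a\in\g^f$, which are regular at $\hbar=0$ and satisfy $p^a\equiv w^a+(\text{terms of degree}\ge2)\bmod\hbar$. Moreover $\beta(p^a,p^b)=\hbar\beta_0(a,b)+O(\hbar^2)$.
\item[(c)] The orthogonal projection $\pi$ onto $\C[T]P$ sends monomials of degree $\ge2$ to $O(\hbar)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M,M'$ be monomials of degrees $d,d'$. The image of a creation operator has no vacuum component. So the only terms of $Y(M,z)$ that contribute to $\beta(M,M')$ are products of $d$ operators $w^a_{(i)}$ with $i\ge0$. Each of these is divisible by $\hbar$. Hence $\beta(M,M')$ is divisible by $\hbar^d$ and, by skew-symmetry, by $\hbar^{d'}$.

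Divide the row of $M$ in the Gram matrix by $\hbar^d$. The resulting matrix is regular at $\hbar=0$, and block triangular there. Modulo $\hbar$, the operator $\hbar^{-1}w^a_{(i)}$ is a derivation that lowers the degree by at most one. Its degree lowering part is given by Lemma \ref{wedge}(a).

So the diagonal blocks are the Gram matrices of the generalized free field algebra with two-point form $\beta_0$. They are non-degenerate (cf.\ \cite[\S3]{CL}), and in degree one the generators are orthogonal to all derivatives. This proves (a).

Solving $\beta(M,p^a)=0$ for the monomials $M\in C$ gives $p^a\in w^a+C$ with coefficients regular at $\hbar=0$. The equations with $d=1$ show that the coefficients of derivatives of generators vanish at $\hbar=0$. The formula for $\beta(p^a,p^b)$ follows. The vectors of $P$ are orthogonal to $TW$, so they are quasi-primary by Lemma \ref{Q}. This proves (b).

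For (c), a monomial of degree $\ge2$ pairs with each $T^ip^a$ to $O(\hbar^2)$. The Gram matrix of the $T^ip^a$ is $\hbar$ times a matrix that is invertible at $\hbar=0$.
\end{proof}

\subsection{The sign rule}
If $U(\g,\s)$ is infinite, then Lemma \ref{gram}(a) and \S\ref{herm} show that
\begin{equation}\label{parity}
\g(j)\text{ has parity }2j\bmod2\text{ for every }j.
\end{equation}
Assume \eqref{parity}. Let $j\in\Z_+$, let $j_1-j_2\in\Z$, and let $n\in j_1+\Z$ satisfy $|n|\le\min(j_1,j_2)$. Let $\{X_i\},\{X^i\}$ be dual bases of $\g(j)_0$, and let $\pi_1,\pi_2$ be the projections onto $\g(j_1),\g(j_2)$. Define an operator on $\g(j_1)_n$ by
$$K=\sum_i\pi_1\,(\ad X^i)\,\pi_2\,(\ad X_i).$$

\begin{proposition}\label{sign}
Suppose that $W_k(\g,\s)$ is unitary along a sequence of levels with $|k|\to\infty$ and $k/|k|\to\sigma$. Then all eigenvalues of $(-1)^{j+j_1-j_2}\sigma^{-1}K$ are real and non-negative.
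\end{proposition}
\begin{proof}
Take a large $k$ in the sequence. Let $V=W_k(\g,\s)$, with a unitary involution $\phi$ on which we make no further assumption. By Lemma \ref{gram} we identify $V$ with $W$ up to twice the largest weight of a generator. The map $a\mapsto a^\dagger$ preserves $C$, and hence $P$. So $\pi$ extends to the $H$-orthogonal projection of $V$ onto $\C[T]P$, and it commutes with $T$.

Let $a\in P_{j+1}$ and $b\in P$. For $\nu\ll0$ define $D_a(\nu)b\in P$ by
$$(D_a(\nu)b)_\nu\vac=\pi(a_0b_\nu\vac)=\sum_s\binom js\big(\pi(a_{(s)}b)\big)_\nu\vac .$$
The mode $(T^ic)_\nu$ is a polynomial in $\nu$ times $c_\nu$. Hence $D_a(\nu)$ is a polynomial in $\nu$, and we use this polynomial to define it for all real $\nu$.

For $b\in P_{j_1+1}$ and $\nu\ll0$ we have $H(b_\nu\vac,b_\nu\vac)=\binom{j_1-\nu}{2j_1+1}H(b,b)$. The adjoint of $a_0$ is $a^\dagger_0$. So for $c\in P_{j_2+1}$,
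\begin{equation}\label{adj}
\binom{j_2-\nu}{2j_2+1}H(D_a(\nu)b,c)=\binom{j_1-\nu}{2j_1+1}H(b,D_{a^\dagger}(\nu)c).
\end{equation}
Both sides are polynomials in $\nu$, so \eqref{adj} holds for all real $\nu$.

Let $r(\nu)$ be the ratio of the first binomial coefficient to the second. If $j_2\ge j_1$, it is a positive multiple of $\prod_{i=j_1+1}^{j_2}(\nu^2-i^2)$. If $j_2<j_1$, it is the inverse of such an expression. In both cases $r(n)$ is finite and non-zero, with sign $(-1)^{j_1-j_2}$.

Let $\{a_i\}$ be an orthonormal basis of $P_{j+1}$. Let $D_i:P_{j_1+1}\to P_{j_2+1}$ be the corresponding block of $D_{a_i}(n)$, and let $D_i'$ be the block of $D_{a_i^\dagger}(n)$ in the opposite direction. By \eqref{adj},
$$\Omega:=\sum_iD_i'D_i=r(n)\sum_iD_i^*D_i .$$
Hence $(-1)^{j_1-j_2}\Omega$ has non-negative eigenvalues. The bases $\{a_i^\dagger\}$ and $\{a_i\}$ are dual for $\beta$. So $\Omega$ does not depend on $\phi$, and it can be computed from the $p^a$.

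By Lemma \ref{gram}(b),(c), the operator $\hbar^{-1}D_{p^a}(n)$ tends, as $\hbar\to0$, to the linear part of the classical bracket $\{p^a_0,p^b_n\}$. The terms of degree $\ge2$ in $p^a$ and $p^b$ do not contribute to this linear part, because the vector fields of $w^a_0$ and $w^b_n$ vanish at $q=0$. By Lemma \ref{wedge}(b), the limit is therefore $\ad X^a_0$. Using Lemma \ref{gram}(b) and \eqref{XX}, we obtain
$$\Omega=\hbar\,(-1)^j\frac{(j!)^2}{(2j+1)!}\,K+O(\hbar^2).$$
Divide by $|\hbar|$ and pass to the limit.
\end{proof}

\section{The classification}
We need one more necessary condition. For $h\in\g^\natural$ put $\kappa(h)=\beta(J^h,J^h)$. By \eqref{level}, $\kappa(h)-k(h|h)$ does not depend on $k$.

\begin{lemma}\label{current}
Assume \eqref{parity}, and suppose that $V=W_k(\g,\s)$ is unitary and agrees with $W^k(\g,\s)$ up to the largest weight of a generator. Let $h\in\g^\natural$ be non-zero and $\ad$-diagonalizable with real eigenvalues. Then $\kappa(h)>0$. Moreover, if $0\ne v\in V_\D$ and $J^h_0v=qv$, then $q^2\le2\kappa(h)\D$.
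\end{lemma}
\begin{proof}
The unitary involution stabilizes a Cartan subalgebra of the reductive Lie algebra $V_1=\g^\natural$. After conjugating the involution by an inner automorphism, we may assume that this Cartan subalgebra contains $h$.

Write $h=h'+\sqrt{-1}h''$, where $J^{h'}$ and $J^{h''}$ are fixed by $\dagger$. Their zero modes are commuting self-adjoint operators. Since $J^h_0$ has real eigenvalues, $J^{h''}_0=0$. So $h''$ centralizes $\g^f$ and $\s$, hence $\g$, and therefore $h''=0$.

Thus $\kappa(h)=H(J^h,J^h)>0$. The vector $L'=\frac1{2\kappa(h)}:\!J^hJ^h\!:$ and the vector $L-L'$ generate unitary Virasoro algebras. Hence $L_0\ge L'_0\ge(J^h_0)^2/2\kappa(h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The pairs in the list have unbounded $U(\g,\s)$. This follows from \cite{KMP3} in case (1) and in case (2) with $m\le2$, from Theorem \ref{B} in case (2) with $m\geq3$, and from \cite{KMP1,KMP2} in cases (3) and (4).

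Conversely, suppose that $U(\g,\s)$ is unbounded. Then \eqref{parity} holds, and Proposition \ref{sign} applies for some $\sigma$.

\smallskip
\noindent\emph{Step 1: the simple ideals of $\g_{\bar0}$.} Let $\fa$ be a simple ideal of $\g_{\bar0}$, and put $\fa(j)=\fa\cap\g(j)$. On $\fa$ the form $(\cdot|\cdot)$ is $\varepsilon_\fa$ times the normalized one. Choose a compact form of $\fa$ compatible with the projection of $\s$, and a Hermitian orthonormal basis $\{X_i\}$ of $\fa(j)_0$ for the normalized form. On $\fa(j_1)_n$ we have
$$K=\varepsilon_\fa^{-1}\sum_i(\pi_2\ad X_i\,\pi_1)^*(\pi_2\ad X_i\,\pi_1).$$
The elements $X\in\fa(j)$ for which $\pi_2\ad X\,\pi_1$ vanishes on $\fa$ form an $\s$-submodule, and $\fa(j)_0$ generates $\fa(j)$. So Proposition \ref{sign} gives:
\begin{equation}\label{rule}
\text{if }\pi_2[\fa(j),\fa(j_1)]\ne0,\text{ then }(-1)^{j+j_1+j_2}\sigma\varepsilon_\fa>0 .
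\end{equation}

If $\s$ acts trivially on $\fa$, then $\sigma\varepsilon_\fa>0$. Otherwise, the case $j=j_1=j_2=1$ gives $\sigma\varepsilon_\fa<0$. Then $j+j_1+j_2$ is odd for every non-zero component of the bracket. So the map $\tau$ that acts on $\fa(j)$ by $(-1)^{j+1}$ is an automorphism of $\fa$.

The Weyl reflection of $\s$ acts on $\fa(j)_0$ by $(-1)^j$. Its product with $\tau$ is an automorphism equal to $-1$ on $\fa\cap\g_0$. Hence $\fa\cap\g_0$ is abelian, and so it is a Cartan subalgebra of $\fa$. Since all spins in $\fa$ are integers, $\dim\fa^f=\dim(\fa\cap\g_0)=\operatorname{rank}\fa$.

We conclude that $\sigma\varepsilon_\fa$ is real. The projection of $\s$ to $\fa$ is zero if $\sigma\varepsilon_\fa>0$, and principal if $\sigma\varepsilon_\fa<0$. If $\g$ is a Lie algebra, this is case (1).

\smallskip
\noindent\emph{Step 2: the odd part.} By \eqref{parity}, all spins in $\g_{\bar1}$ lie in $\hf+\Z$.

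Let $\g=osp(m|2n)$. The numbers $\varepsilon_\fa$ for the simple ideals of $so_m$ have the sign opposite to that of $sp_{2n}$. If $\s$ acted non-trivially on $so_m$, it would be principal there and trivial on $sp_{2n}$. The spins in $\g_{\bar1}$ would then be integers. So $\s$ is principal in $sp_{2n}$, which is case (2).

The same argument applies to $F(4)$ and $G(3)$. The principal subalgebras of $so_7$ and $G_2$ have integer spins on the modules of dimension $8$ and $7$. So $\s$ is the ideal $sl_2$, which is case (3).

Let $\g=D(2,1;a)$. Since $\g_{\bar1}=\C^2\otimes\C^2\otimes\C^2$, the subalgebra $\s$ acts non-trivially on one or three of the simple ideals. Three is impossible, because $\sum_\fa\varepsilon_\fa^{-1}=0$. So $\s$ is an ideal. By \cite[Table 2]{KMP1}, the levels of the other two ideals are $2k/(\theta_i|\theta_i)-1$, where $\theta_1,\theta_2$ are their roots. Both levels must lie in $\Z_+$, which gives case (4).

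Finally, let $\g=sl(M|N)$ or $psl(N|N)$. The two blocks have opposite signs, so we may assume that $\s$ is principal in $\fa=sl_M$ and trivial on the other block. Then $\g_{\bar1}=\g(\frac{M-1}2)$, and $M$ is even.

If $M\ge4$, apply Proposition \ref{sign} with $j=2$ and $j_1=j_2=\frac{M-1}2$. The space $\g(2)_0$ is spanned by a non-zero real diagonal matrix in $sl_M$. So $\varepsilon_\fa K$ has a positive eigenvalue for some $n$. This gives $\sigma\varepsilon_\fa>0$, contrary to Step 1.

Hence $M=2$. Take the supertrace form, so that $\varepsilon_\fa=1$ and $\sigma=-1$. If $N\ge3$, the element $h=\mathrm{diag}(N,N|2,\dots,2)\in\g^\natural$ has $(h|h)=2N^2-4N>0$. Then $\kappa(h)/|k|$ has a negative limit, contrary to Lemma \ref{current}. The remaining cases are $psl(2|2)$ and $sl(2|1)\cong spo(2|2)$, which are in the list.

\smallskip
\noindent\emph{Step 3: non-distinguished $\s$.} It remains to show that $U(\g,\s)$ cannot be both infinite and bounded if $\s$ is not distinguished. Suppose that it is. Then \eqref{parity} holds.

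The centralizer of $\s$ in $[\g_{\bar0},\g_{\bar0}]$ is a non-zero reductive algebraic subalgebra. So it contains an $\ad$-diagonalizable $h\neq0$ with real eigenvalues. This element acts non-trivially on $\g_{\bar0}$, hence on $\g_{\bar0}^f$. Thus $W^k(\g,\s)$ has an even generator $w$, of weight $\D$ say, with $J^h_0w=qw$ and $q\ne0$.

The function $\kappa(h)$ is bounded on $U(\g,\s)$. Fix an integer $N$ with $Nq^2>2\D\sup|\kappa(h)|$. The vector $(w_{(-1)})^N\vac$ has weight $N\D$ and charge $Nq$. By Lemma \ref{gram}(a), it is non-zero in $W_k(\g,\s)$ for all but finitely many $k$. This contradicts Lemma \ref{current}.
\end{proof}

\section{Discrete series}
Let $\g$ be as in Theorem \ref{C}, and let $\s$ be principal in $\g_{\bar0}$. Then $\g_0=\h$ is a Cartan subalgebra. We use the simple roots $\Pi$ of Table 1. The element $x$ takes the value $1$ on the even ones and $\hf$ on the odd ones.

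The form satisfies $(\delta|\delta)=\hf$ and $(\delta|\e_i)=0$. Also $(\e_i|\e_j)=-\hf\delta_{i,j}$ in the orthosymplectic cases, and $(\e_i|\e_j)=\frac14(1-3\delta_{i,j})$ for $G(3)$. Let $\eta$ be the simple root of the form $\e_i-\delta$. The last column of the table is the central charge
$$c=\dim\h+\hf\dim\g_{1/2}-\tfrac{12}t(tx-\rho|tx-\rho).$$

\begin{table}[h]
{\footnotesize
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c}
$\g$&$\Pi$&$c$\\\hline
$osp(2r+1|2)$&$\e_i-\e_{i+1}\ (i<r),\ \e_r-\delta,\ \delta$&$18t-3+\sum_{j=1}^{r-1}\big(1+\frac{3(4(j+1)t+2j-1)^2}{2t}\big)$\\\hline
$G(3)$&$\e_2-\e_1,\ \e_1-\delta,\ \delta$&$18t-2+\frac{(20t+3)^2}{2t}$\\\hline
$osp(2r|2)$&$\e_i-\e_{i+1}\ (i<r-1),\ \e_{r-1}-\delta,\ \delta\pm\e_r$&$\frac72-6t+\sum_{j=1}^{r-1}\big(1+\frac{6(2jt+j-1)^2}{t}\big)$
\end{tabular}}
\vskip5pt
\caption{}
\end{table}

We use two results on the Miura map into $V^t(\h)\otimes F(\g_{1/2})$. For generic $t$, its image is the joint kernel of the residues of the fields
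$$S_\alpha=e^{-\alpha}\quad(\alpha\in\Pi\text{ even}),\qquad S_\alpha=e^{-\alpha}\Phi_\alpha\quad(\alpha\in\Pi\text{ odd}),$$
where $[h_\lambda e^{-\alpha}]=-\alpha(h)e^{-\alpha}$ and $Te^{-\alpha}=-t^{-1}:\!\alpha\, e^{-\alpha}\!:$ \cite{G1}. The Miura map is injective for every $t$ \cite{N}. Hence an element that is polynomial in $t$ and killed by these residues lies in the image for every $t\ne0$.

Write $J=2\delta\in\h$, and let $\chi$ be a multiple of $\Phi_\delta$ with $\chi_{(0)}\chi=1$. Wick's theorem shows that, for $osp(1|2)$ and $osp(2|2)$, the Miura images of the generators of weight $\frac32$ are
\begin{equation}\label{G}
G=:\!J\chi\!:+(2t-1)T\chi,\qquad G^\pm=:\!(\delta\mp\e_r)\Phi_{\delta\pm\e_r}\!:+\,t\,T\Phi_{\delta\pm\e_r},
\end{equation}
respectively. These two $W$-algebras are the Neveu--Schwarz and $N=2$ algebras, with central charges
$$c_1=\tfrac{15}2-6t-\tfrac3{2t},\qquad c_2=3-6t.$$
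The first is unitary for $t=\hf$, and for $t=\hf+\frac1p$ with $p\ge2$ or $p\le-4$. The second is unitary for $t=\frac1p$ with $p\ge2$. See \cite{GKO} and \cite[Theorem 1.2]{KMP1}.

\begin{lemma}\label{vir}
Let $\g=osp(2r+1|2)$ or $G(3)$, and let $t'=t+\hf\neq0$. The weight two space of $W^k(\g,\s)$ is spanned by two commuting Virasoro vectors $A$ and $L-A$, and $A$ has central charge $1-6(t'-1)^2/t'$.
\end{lemma}
\begin{proof}
The vector $\Phi_\eta$ is isotropic. So it is proportional to $\chi+\psi$, where $\psi_{(0)}\chi=0$ and $\psi_{(0)}\psi=-1$. Put
$$\psi^\pm=(\chi\pm\psi)/\sqrt2,\qquad B=J-:\!\psi^+\psi^-\!:,\qquad X=:\!(T\psi^+)\psi^+\!: .$$
Then $[B_\lambda B]=2t'\lambda$. The image $L^{NS}$ of the conformal vector for $osp(1|2)$ is given by $4tL^{NS}=:\!JJ\!:+(2t-1)TJ+2t:\!(T\chi)\chi\!:$. Define $A$ by either side of the identity
\begin{align*}
4t'A&=:\!BB\!:+(2t-1)TB+2(2t-1)X\\
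&=4tL^{NS}-2:\!\psi G\!:+(2t-2):\!(T\psi)\psi\!: .
\end{align*}
To check the identity, substitute $:\!\psi^+\psi^-\!:=:\!\psi\chi\!:$ and use that the normally ordered square of this current is $:\!(T\chi)\chi\!:-:\!(T\psi)\psi\!:$. The second expression is a known Virasoro vector in the product of the Neveu--Schwarz algebra with a fermion \cite{CPSS}.

The field $S_\eta$ commutes with $B$ and with $\psi^+$, so its residue kills $A$ by the first line. The residue of $S_\delta$ kills $A$ by the second line. The even simple roots are orthogonal to $\delta$, so their residues kill $A$ too. Hence $A\in W^k(\g,\s)$.

Without the term $X$, the first line defines the Feigin--Fuchs Virasoro vector of the current $B$, whose central charge is $1-6(t'-1)^2/t'$. The field $X$ has $B$-charge $-2$, so it is primary of weight $1$ for this vector. Also $[X_\lambda X]=0$. Adding a multiple of $X$ therefore preserves the Virasoro relations.

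The $W$-algebra has no vectors of weight $\hf$ or $1$, and it has two generators of weight $2$. The vectors $A$ and $L$ are independent, since $A$ does not involve the currents $\e_i$. Finally, $L-A$ commutes with $A$ because $L_1A=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Sufficiency.} Let $\Pi'=\{\delta\}$ in case (a) and $\Pi'=\{\delta\pm\e_r\}$ in case (b). Let $y\in\h$ take the value $0$ on $\Pi'$ and $1$ on $\Pi\setminus\Pi'$. Then (I1) and (I2) hold, with $\m=osp(1|2)$ and $\m=osp(2|2)$ respectively.

Let $\phi$ be the conjugate linear involution that fixes the Chevalley generators, except that in case (b) it exchanges those attached to $\delta+\e_r$ and $\delta-\e_r$. It fixes $x$ and $y$, and we choose $f$ to be fixed as well. The space $\z$ is spanned by $\e_i$ that are fixed by $\phi$, and the form is negative definite on their real span. So $-t(\phi h|h)$ is positive definite on $\z$ whenever $t>0$.

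The form $Q$ is non-degenerate on $\g_{1/2}$ and definite on $\m_{1/2}$, and $Q(\Phi_\eta,\Phi_\eta)=0$. Hence it has opposite signs on $\m_{1/2}$ and on the line $\p$. After composing $\phi$ with the parity automorphism if necessary, we have $Q<0$ on $\m_{1/2}$ and $Q>0$ on $\p$.

The Miura map of $\m$ preserves $Q$, and $Q(T\Phi,T\Phi)=2Q(\Phi,\Phi)$ for a fermion $\Phi$. So \eqref{G} and \eqref{freeQ} give
\begin{align*}
Q(G,G)&=\big(2(2t-1)^2-2t\big)Q(\chi,\chi)=-\tfrac43\,t\,c_1\,Q(\chi,\chi),\\
Q(G^+,G^+)&=(2t^2-t)\,Q(\Phi_{\delta+\e_r},\Phi_{\delta+\e_r})=-\tfrac13\,t\,c_2\,Q(\Phi_{\delta+\e_r},\Phi_{\delta+\e_r}).
\end{align*}
These numbers are positive if $t>0$ and $c_i>0$.

Up to conjugation, the unitary involution of the Neveu--Schwarz algebra is characterized by $Q(G,G)>0$. That of the $N=2$ algebra is characterized by negating the current and satisfying $Q(G^+,G^+)>0$. If $c_i=0$, the simple quotient is $\C$. So $W^{k'}(\m,\s')$ is $\phi$-unitary at all the values of $t$ listed after \eqref{G}. Theorem \ref{ind} now proves (b), and it proves the sufficiency in (a) for $p\ne-3$.

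Let $p=-3$, so that $t=\frac16$. For $osp(3|2)$, both Virasoro vectors of Lemma \ref{vir} have central charge $0$. So $L$ lies in the radical of $H$, and the simple $W$-algebra is $\C$. For the other $\g$ in (a), apply Theorem \ref{ind} with $\Pi'=\{\eta,\delta\}$. Then $\m=osp(3|2)$ and $\p=0$, and $\z$ is positive as before.

\smallskip
\emph{Necessity in} (a). Let $V=W_k(\g,\s)$ be unitary, with involution $\phi$. Table 1 shows that $c<0$ for $t\le-\hf$. Hence $t'>0$.

We claim that $\phi$ fixes the image of $A$ in $V$. This is clear if that image is $0$ or $L$. Otherwise, $A/2$ and $(L-A)/2$ are the two primitive idempotents of the algebra $(V_2,{}_{(1)})$, so $\phi$ permutes them. It cannot exchange them, since then $H(A,A)=\beta(L-A,A)=0$.

Thus $A$ generates a unitary Virasoro algebra, possibly trivial, with central charge $1-6(t'-1)^2/t'\le1$. By \cite{FQS}, either $t'=1$ or $t'=\big(\frac{q+1}q\big)^{\pm1}$ for an integer $q\ge2$. These are the values listed in (a).
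\end{proof}

\begin{remark}
In the discrete series, $W_k(\g,\s)$ is a subquotient of the product of a superconformal minimal model with free fields carrying a background charge. Products of this kind are used in string theory to describe non-compact spaces of special holonomy; see \cite{ESY}.
\end{remark}

\begin{remark}
We expect Theorem \ref{C}(b) to extend to the principal $W$-algebras of all $osp(2r|2n)$. The natural starting points for Theorem \ref{ind} are the orthogonal cosets that are compared with these $W$-algebras in \cite{CV}. We do not prove this here.
\end{remark}

\end{document}
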